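# All limit laws for time averages of monotone observables in intermittent maps with infinite invariant measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkhoff sums of an intermittent map with an infinite invariant measure remain random after normalization. Their limit laws have so far been found one class of observables at a time. We determine all limit laws, together with their domains of attraction, for observables that are monotone near the indifferent fixed point and of bounded variation elsewhere. No integrability, sign, boundedness or asymptotic form is assumed, and the centering and normalization are arbitrary. Apart from coboundaries, a non-degenerate limit exists if and only if one explicit integral transform of the observable is regularly varying. For a given map, the limits form a one-parameter family. It contains the Mittag-Leffler law, its Gaussian mixture, and the law for the weak non-$L^1(m)$ functions of Akimoto, Shinkai and Aizawa. For those functions we obtain a rigorous limit theorem and correct the published moments.

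## 1. Introduction

A quantity measured along a chaotic trajectory is usually a time average. If the dynamics is ergodic and preserves a probability measure, the time average of an integrable observable converges to a constant [1]. An indifferent fixed point can make the invariant measure $m$ infinite. Single trapping events then last as long as the whole measurement, and one asks for the limiting distribution of the time average.

Several answers are known. Integrable observables with nonzero integral obey the Mittag-Leffler law [2, 3]. Occupation times near competing indifferent fixed points obey generalized arc-sine laws [4], and Sera has proved a joint functional version of these two theorems [5]. Sufficiently regular observables with zero integral give a Gaussian law with Mittag-Leffler variance, both for Markov processes [6, 7] and for maps [8].

Akimoto, Shinkai and Aizawa [9] proposed a further law for *weak non-$L^1(m)$ functions*, which vanish at the fixed point as a power too small for integrability. Their derivation treats reinjections as independent and uniformly distributed, and they present it as a first step toward a theorem. Non-integrable observables also arise in laser cooling [10], and their almost sure behavior is studied in [11]. Related scaling limits for coupled continuous-time random walks are proved under regular variation hypotheses in [12, 13].

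These results start from observables of a prescribed form. They do not say which observables have a limit law, or whether other laws exist. Darling and Kac proved a converse for nonnegative integrable functions without centering [2]. Gouëzel gave a full characterization for probability-preserving Gibbs–Markov maps [14]. To our knowledge, no characterization covering non-integrable observables is known in the present setting.

In this paper we give one for observables $f$ that are monotone near the fixed point $0$. Put
$$D(z)=\int_z^1\bigl(f(y)-f(z)\bigr)\,m(dy),\qquad H(z)=\int_z^1\frac{D(y)^2}{y^2}\,dy. \tag{1}$$
Our main result, Proposition 1, states that, coboundaries aside, **the Birkhoff sums have a non-degenerate limit law if and only if $H$ is regularly varying at $0$**. It also identifies every limit. Proposition 2 applies this to the observables of [9].

The picture of a continuously accumulated reward comes from [9]. We pass to the limit with the spectral method, as in [15], and a two-dimensional Lévy process, as in [12, 13]. The main new step is Lemma 7: a limiting process whose distribution has the same type at all times must be generated by a pure power or a logarithm.

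## 2. From the map to its excursions: partial sums of monotone observables

Fix $0<\alpha<1$. We consider the maps $T:[0,1]\to[0,1]$ of [9]. For some $c\in(0,1)$ and $a>0$:

- (i) $T$ maps each of $(0,c)$ and $(c,1)$ onto $(0,1)$, with a $C^2$ extension to the closure;
- (ii) both extensions have $T'>1$, except that $T'(0)=1$;
- (iii) $T(z)-z\sim az^{1+1/\alpha}$ as $z\to0$.

Let $c_{-1}=1$ and $c_0=c$, and let $c_{n+1}<c$ solve $T(c_{n+1})=c_n$. Put $I_n=(c_n,c_{n-1}]$ and $Y=I_0$. Let $\tau$ be the return time to $Y$, $T_Y$ the return map, and $Y_k=\{\tau=k\}\subset Y$. An excursion from $Y_k$ visits $I_0,I_{k-1},\dots,I_1$ in this order.

We use the following standard facts [3, 16, 17]. The map $T_Y$ is uniformly expanding, with full branches and bounded $|T_Y''|/(T_Y')^2$. The density of $m$ is Lipschitz and bounded below on $Y$. We normalize $m(Y)=1$ and write $\langle\cdot\rangle$ for the $m$-integral over $Y$. For some $q_*>0$,
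$$c_n\sim\Bigl(\frac{\alpha}{an}\Bigr)^{\alpha},\qquad q_n:=m(\tau>n)=m(I_n)\sim q_*n^{-\alpha},\qquad m[c_n,1]\sim\frac{nq_n}{1-\alpha}.\tag{2}$$
If $g$ is the sum of $h\in L^1(m)$ over one excursion, then $\langle g\rangle=\int h\,dm$ (Kac's formula). The transfer operator $\mathcal L$ of $(T_Y,m)$ has a spectral gap on $BV(Y)$.

For a complex function $\omega$ on $Y$, put $[\omega]=\sum_km(Y_k)\|\omega\|_{BV(Y_k)}$, where the norm is supremum plus variation. Put $\mathcal L_\omega\rho=\mathcal L((1+\omega)\rho)$. Bounded distortion gives $\|\mathcal L_\omega-\mathcal L\|\le C[\omega]$. By perturbation theory for a simple isolated eigenvalue [18], if $[\omega]$ is small then $\mathcal L_\omega$ has leading eigenvalue
$$\Lambda=1+\langle\omega\rangle+\sum_{j\ge1}\operatorname{Cov}(\omega,\omega\circ T_Y^j)+O([\omega]^3).\tag{3}$$
The sum comes from a bilinear form bounded by $C[\omega][\omega']$. If $|\Lambda|<1$ and $\rho\in BV(Y)$ is a probability density, then uniformly on $Y$
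$$\sum_{j\ge0}\mathcal L_\omega^j\rho=\frac{1+O([\omega])}{1-\Lambda}+O(1).\tag{4}$$

We call $f:(0,1]\to\mathbb R$ a *monotone observable* if, for some $\delta>0$, it is monotone on $(0,\delta]$ and of bounded variation on $[\delta,1]$. Write $S_n=\sum_{k<n}f\circ T^k$. We call $f$ *trivial* if $|S_n-nC|\le C'$ almost everywhere for all $n$, with constants $C,C'$. This is the coboundary case.

Changing the sign if necessary, we assume that $f$ is nondecreasing on $(0,\delta]$. For $z'<z\le\delta$, definition (1) gives
$$(f(z)-f(z'))\,m[z,1]\le D(z')-D(z)\le(f(z)-f(z'))\,m[z',1].\tag{5}$$
In particular, $|D|$ is monotone near $0$.

The function $\phi(x)=f(c_{\lfloor x\rfloor}\wedge\delta)$ is nonincreasing on $[0,\infty)$, and $\phi(n)=f(c_n)$ for large $n$. Define
$$F_n(x)=\int_0^x(\phi(y)-\phi(n))\,dy,\qquad Q_n=\langle F_n(\tau\wedge n)^2\rangle,\qquad D_n=D(c_n),\qquad \Sigma_n^2=\frac{Q_n}{q_n}+\frac{D_n^2}{q_n^2}.$$
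Thus $D_n$ and $Q_n$ are a truncated mean and second moment of one excursion, and $\Sigma_n$ is the corresponding scale for $1/q_n$ excursions.

**Lemma 1.** $1+Q_n+n^\alpha D_n^2\asymp1+H(c_n)+n^\alpha D_n^2$.

*Proof.* Let $\kappa$ be the positive measure $-d\phi$. Then $F_n(\tau\wedge n)=\int_{(0,n]}(\tau\wedge y)\,\kappa(dy)$. By (2), $\langle(\tau\wedge x)(\tau\wedge y)\rangle\asymp xy^{1-\alpha}$ for $1\le x\le y$.

Let $\ell=\lceil\log_2n\rceil$, $n_j=2^j\wedge n$, $k_j=\kappa(n_{j-1},n_j]$ and $d_j=D_{n_j}$. Then
$$Q_n\asymp\sum_{i,j=0}^{\ell}2^{-\alpha|i-j|/2}\,2^{(i+j)(1-\alpha/2)}k_ik_j\asymp\sum_{j=0}^\ell2^{j(2-\alpha)}k_j^2 .$$
By (5), $d_j-d_{j-1}\asymp2^{j(1-\alpha)}k_j$ for $j$ beyond a fixed index. Hence $1+Q_n\asymp1+\sum_j2^{j\alpha}(d_j-d_{j-1})^2$.

Now write $d_j=d_\ell-\sum_{i>j}(d_i-d_{i-1})$ and apply Young's convolution inequality with the kernel $2^{-\alpha(i-j)/2}$. Together with the triangle inequality, this gives
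$$1+Q_n+n^\alpha D_n^2\asymp1+\sum_{j\le\ell}2^{j\alpha}d_j^2 .$$
Finally, $|D|$ is monotone near $0$, and the integral of $y^{-2}$ over $[c_{2^j},c_{2^{j-1}}]$ is of order $2^{j\alpha}$. So the right side is comparable to $1+H(c_n)+n^\alpha D_n^2$. ∎

**Lemma 2.** *Suppose that, along a subsequence, $r_n:=B_n\sqrt{q_n}\to\infty$ and $Q_n=O(r_n^2)$. Then $0\le F_n(nx)\le Cx^{\alpha/2}B_n$ for $0<x\le1$. Moreover, $\phi(0)-\phi(n)$ and $\langle F_n(\tau\wedge n)\rangle$ are $o(r_n)$.*

*Proof.* The function $F_n$ is concave and nondecreasing on $[0,n]$, and linear on $[0,1]$. Since $q_{\lfloor y\rfloor}F_n(y)^2\le Q_n$, we get $F_n(y)\le Cr_ny^{\alpha/2}$ for $y\le n$. This is the first claim. For fixed $k$, concavity and the Cauchy–Schwarz inequality give
$$\phi(0)-\phi(n)\le\phi(0)-\phi(k)+Cr_nk^{\alpha/2-1},\qquad\langle F_n(\tau\wedge n)\rangle\le k(\phi(0)-\phi(n))+\sqrt{q_kQ_n}.$$
Divide by $r_n$, let $n\to\infty$, and then let $k\to\infty$. ∎

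## 3. Accumulation processes driven by a stable subordinator

Let $\eta$ be the driftless subordinator with Lévy measure $\Pi(dx)=\alpha x^{-1-\alpha}dx$, and let $W$ be an independent standard Brownian motion. Put
$$L_t=\inf\{l:\eta_l>t\},\qquad R_t=\eta_{L_t}-t,\qquad V_t=\eta_{L_t-},\qquad \xi_t=\eta_{L_t}-V_t .$$
These are the scaled number of renewals, the residual trapping time, the last renewal time, and the length of the current trap. Let $\beta=\sin(\pi\alpha)/\pi$. The potential density of $\eta$ is $\beta v^{\alpha-1}$, and $R_t$ has density $\beta t^\alpha x^{-\alpha}/(t+x)$ [19, Ch. III].

A *triple* $(\varphi,\mu,\sigma)$ consists of $\mu\in\mathbb R$, $\sigma\ge0$, and a nonincreasing function $\varphi:(0,\infty)\to\mathbb R$ with $\varphi(1)=0$. We require that $F(x)=\int_0^x\varphi$ satisfies $\int_0^1F^2d\Pi<\infty$. Define
$$G(x)=\mu+\int_1^x\varphi(y)y^{-\alpha}dy,\qquad\Delta(x)=G(x)-\frac{x^{1-\alpha}\varphi(x)}{1-\alpha}.\tag{6}$$
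For $x\le1$ we have $x\varphi(x)\le F(x)\le Cx^{\alpha/2}$, and hence $|G(x)|\le Cx^{-\alpha/2}$.

Let $\zeta$ be the Lévy process that has Brownian part $\sigma W$ and jumps by $F(x)$ whenever $\eta$ jumps by $x$. Its drift is fixed by $\mathbb Ee^{-s\eta_l+\lambda\zeta_l}=e^{l\Psi(s,\lambda)}$, where
$$\Psi(s,\lambda)=\tfrac12\sigma^2\lambda^2+\lambda G(r)+\int\bigl(e^{\lambda F(x)-sx}-1-\lambda F(x\wedge r)\bigr)\Pi(dx).\tag{7}$$
By (6), this does not depend on $r>0$. The *accumulation process* of the triple is
$$X_t=\zeta_{L_t}-F(R_t)=\zeta_{L_t-}+\int_{R_t}^{\xi_t}\varphi(x)\,dx .$$

Let $U$ be the potential measure of $(\eta,\zeta)$. A driftless subordinator with infinite Lévy measure almost surely crosses a given level by a jump [19, Ch. III, Prop. 2 and Thm. 4]. The compensation formula therefore gives
$$\mathbb P(V_t\in dv,\ \zeta_{L_t-}\in dy,\ \xi_t\in dx)=1_{\{v<t<v+x\}}\,U(dv,dy)\,\Pi(dx).\tag{8}$$

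Taking $r=\varepsilon$ in (7) gives the representation
$$X_t=\sigma W_{L_t}+G(\varepsilon)L_t+\int_0^t\varphi(R_v)1_{\{R_v>\varepsilon\}}dv+\bigl[M^\varepsilon_{L_t}-F(R_t\wedge\varepsilon)\bigr].\tag{9}$$
Here $M^\varepsilon$ is the compensated sum of the jumps $F(x\wedge\varepsilon)$. By Wald's identity, the bracket tends to $0$ in $L^2$ as $\varepsilon\to0$.

**Lemma 3.** *If the triple is not $(0,0,0)$, then $X_t$ is non-degenerate for every $t>0$.*

*Proof.* Suppose that $X_t$ is constant. By (8), there is $u>0$ such that $F(x)-F(x-u)$ is constant for $x>u$. The monotone function $\varphi$ is then constant, hence zero. So $X_t=\mu L_t+\sigma W_{L_t}$, which forces $\mu=\sigma=0$. ∎

We now connect these processes to the map. We say that $(f,B_n)$ *converges* to $(\varphi,\mu,\sigma)$ along a subsequence if $q_nB_n^2\to\infty$ and
$$\frac{n(\phi(nx)-\phi(n))}{B_n}\to\varphi(x)\ \text{a.e.},\qquad\frac{D_n}{q_nB_n}\to\mu,\qquad\frac{Q_n}{q_nB_n^2}\to\sigma^2+\int F(x\wedge1)^2\,\Pi(dx).\tag{10}$$

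Suppose that $q_nB_n^2\to\infty$ and $\Sigma_n=O(B_n)$. By Lemma 2, the first ratio in (10) is at most $Cx^{\alpha/2-1}$ on $(0,1]$. Helly's theorem, dominated convergence and Fatou's lemma then give a subsequence satisfying (10). The limit $\varphi$ may equal $-\infty$ on a half-line in $(1,\infty)$. In that case we call the triple *improper*.

For a proper limit, $F_n(nx)/B_n\to F(x)$ locally uniformly. Summing over the intervals $I_j$ and using (2), we also get
$$\frac1{q_nB_n}\int_{c_{\lfloor nx\rfloor}}^1(f-\phi(n))\,dm\to G(x),\qquad\frac{D_{\lfloor nx\rfloor}}{q_nB_n}\to\Delta(x).\tag{11}$$
The second limit holds at continuity points of $\varphi$.

**Lemma 4.** *Let $(f,B_n)$ converge to a triple, and let the initial point have any absolutely continuous law $\nu$. If the triple is proper, then for each $t>0$*
$$\frac{S_{\lfloor nt\rfloor}-\lfloor nt\rfloor\phi(n)}{B_n}\Rightarrow X_t .$$
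*If it is improper, the left side with $t=1$ converges to a law on $[-\infty,\infty)$ whose mass at $-\infty$ is strictly between $0$ and $1$.*

*Proof.* In total variation, $\nu$ is a limit of finite mixtures of laws carried by a single $I_j$ whose image under $T^j$ has a $BV$ density. The first $j$ centered terms are $o(B_n)$ by Lemma 2. It therefore suffices to treat $\nu=\rho\,m$ with $\rho\in BV(Y)$, at time $N=\lfloor nt\rfloor-j$.

*Step 1: one excursion.* Let $K=t\vee1$ and $r_n=B_n\sqrt{q_n}$. Let $g_n$ be the excursion sum of $(f-\phi(n))1_{(c_{\lfloor Kn\rfloor},1]}$. The truncation does not affect excursions completed by time $N$. An excursion visits each $I_i$ at most once, so uniformly in $k$
$$\|g_n-F_n(k\wedge Kn)\|_{BV(Y_k)}\le C\bigl(1+\phi(0)-\phi(Kn)\bigr)=o(r_n).\tag{12}$$
The last bound uses Lemma 2 and $\phi(n)-\phi(Kn)=O(B_n/n)$. Lemma 2 now gives $[g_n]=o(r_n)$.

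For $s>0$ and $\theta\in\mathbb R$, put $\omega_n=\exp(-s\tau/n+i\theta g_n/B_n)-1$. Then
$$[\omega_n]\le\langle1\wedge s\tau/n\rangle+|\theta|[g_n]/B_n=o(\sqrt{q_n}).$$
So (3) gives $\Lambda_n=1+\langle\omega_n\rangle+o(q_n)$.

By Kac's formula and (11), $\langle g_n\rangle/(q_nB_n)\to G(K)$. It remains to integrate $\omega_n-i\theta g_n/B_n$. Fix $\varepsilon\in(0,1)$.

On $\{\tau>\varepsilon n\}$, the law of $\tau/n$ under $m/q_n$ tends to $\Pi$. Also, $g_n/B_n-F((\tau/n)\wedge K)\to0$ uniformly.

On $\{\tau\le\varepsilon n\}$, we have $|g_n|/B_n\le C\varepsilon^{\alpha/2}$ for large $n$. Hence
$$\omega_n-\frac{i\theta g_n}{B_n}=-\frac{\theta^2g_n^2}{2B_n^2}\bigl(1+O(\varepsilon^{\alpha/2})\bigr)+O(\tau/n).$$
The integral of $\tau/n$ over this set is $O(\varepsilon^{1-\alpha}q_n)$. By (10) and (12), the integral of $g_n^2/r_n^2$ over it tends to $\sigma^2+\int_0^\varepsilon F^2d\Pi$.

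Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain
$$(\Lambda_n-1)/q_n\to\Psi_K(s,i\theta).\tag{13}$$
Here $\Psi_K$ is (7) with $r=K$ and with $F(x)$ replaced by $F(x\wedge K)$. Its real part is negative, so $|\Lambda_n|<1$ for large $n$.

*Step 2: the last renewal.* Put $t_j=\sum_{i<j}\tau\circ T_Y^i$ and $y_j=B_n^{-1}\sum_{i<j}g_n\circ T_Y^i$. Let $\mathcal U_n$ be the sum over $j\ge0$ of the laws of $(t_j/n,\ y_j,\ \tau\circ T_Y^j/n)$. By (4) and (13), for every $x'>0$,
$$\int e^{-sv+i\theta y}1_{\{x>x'\}}\,\mathcal U_n(dv,dy,dx)=\Bigl\langle1_{\{\tau>nx'\}}\sum_j\mathcal L_{\omega_n}^j\rho\Bigr\rangle\to\frac{\Pi(x',\infty)}{-\Psi_K(s,i\theta)}.$$
By the continuity theorem, $\mathcal U_n\to U_K\otimes\Pi$ vaguely, where $U_K$ is the potential measure belonging to $\Psi_K$. For a proper triple, $U_K=U$ on $\{v<t\}$, because no jump larger than $K$ has occurred there.

The restriction of $\mathcal U_n$ to $\{v\le N/n<v+x\}$ is the law of the three variables at the last renewal up to time $N$. The limit gives mass one to the open set $\{v<t<v+x\}$. Hence these laws converge weakly to (8), with $U_K$ in place of $U$.

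*Step 3: the unfinished excursion.* Suppose that it has length $k$ and that $u$ steps have been taken. Apart from $o(B_n)$, its centered contribution lies between the sums of $\phi(i)-\phi(n)$ and of $\phi(i-1)-\phi(n)$ over $k-u<i<k$. If $k/n\to x$ and $u/n\to t-v\in(0,x)$, both sums divided by $B_n$ tend to $\int_{v+x-t}^x\varphi$. This fails for at most one value of $x$, the point where $\varphi$ becomes infinite.

The extended continuous mapping theorem now gives the convergence. In the improper case, the limit is finite when $\xi_1<1$ and equals $-\infty$ when $\xi_1$ is large. Both events have positive probability. ∎

## 4. Theory of the accumulation processes

All triples in this section are proper.

### 4.1 Tilted renewal equation

The key estimate is uniform in time.

**Lemma 5.** *Suppose that $X$ is not of the form $\mu L$ with $\mu\le0$. There is $\lambda_0\ge2$ such that, for $\lambda\ge\lambda_0$, the function $\Psi(\cdot,\lambda)$ has a unique zero $s(\lambda)$ in $(\lambda\varphi(\infty),\infty)$. Moreover:*

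- *(a) $\liminf_{\lambda\to\infty}s(\lambda)/\lambda\ge\varphi(0+)$;*
- *(b) $d(\lambda):=s(2\lambda)-2s(\lambda)$ is positive and strictly increasing;*
- *(c) $|\log\mathbb Ee^{\lambda X_t}-ts(\lambda)|\le C\log\lambda$ for all $t>0$ and $\lambda\ge\lambda_0$.*

*Proof.* For $s>\lambda\varphi(\infty)$, the function $\Psi(s,\lambda)$ is finite, continuous, and strictly decreasing to $-\infty$.

If $\varphi=0$, the zero solves $\Gamma(1-\alpha)s^\alpha=\sigma^2\lambda^2/2+\mu\lambda$. It exists and increases strictly for large $\lambda$. Otherwise take $\vartheta\in(\varphi(\infty),\varphi(0+))$ and put $h(x)=F(x)-\vartheta x$, which is positive near $0$. Then
$$\Psi(\vartheta\lambda,\lambda)\ge\int_0^1(e^{\lambda h}-1-\lambda h)\,d\Pi-C\lambda\to\infty .$$
So the zero exists and exceeds $\vartheta\lambda$ for large $\lambda$. This proves (a).

Write $s=s(\lambda)$ and $\psi(x)=\lambda F(x)-sx$. This function is concave, vanishes at $0$, and tends to $-\infty$. The identity
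$$\Psi(2s,2\lambda)=\sigma^2\lambda^2+\int(e^\psi-1)^2d\Pi>0$$
shows that $d(\lambda)>0$. Distinct values of $\lambda$ give distinct functions $\psi$. By strict convexity of the exponential, $\Psi$ is therefore negative on the open segment joining two of its zeros. So $s(\cdot)$ is strictly convex, and (b) follows.

For (c), we first bound $\psi^*=\max\psi$. Suppose that $\psi^*>0$ is attained at $x_0$. Then $\varphi\ne0$, and $s>\vartheta\lambda$ shows that $x_0$ stays bounded as $\lambda\to\infty$. Taking $r=x_0$ in (7) and using $sx_0<\lambda F(x_0)$, we get
$$x_0^\alpha\int\bigl(e^{\psi(x)}-1-\psi(x\wedge x_0)\bigr)\Pi(dx)\le-\lambda x_0^\alpha G(x_0)+\frac{sx_0}{1-\alpha}\le C\lambda .$$
By concavity, $\psi\ge\psi^*/2$ on $[x_0/2,x_0]$. So the left side is at least
$$(2^\alpha-1)(e^{\psi^*/2}-1-\psi^*/2)-1-\psi^*.$$
Thus $\psi^*\le C\log\lambda$.

Now put $\tilde U(dv)=\int_ye^{\lambda y-sv}U(dv,dy)$ and $\tilde\Pi=e^\psi\Pi$. Since $\Psi(s,\lambda)=0$, the Laplace transform of $\tilde U$ at $s'$ is $1/\int(1-e^{-s'x})\tilde\Pi(dx)$. Hence $\tilde U$ is the potential measure of the driftless subordinator with Lévy measure $\tilde\Pi$. That subordinator crosses each level by a jump, so
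$$\int_{[0,t)}\tilde U(dv)\,\tilde\Pi(t-v,\infty)=1\qquad(t>0).\tag{14}$$
On the other hand, (8) gives
$$e^{-st}\,\mathbb Ee^{\lambda X_t}=\int_{[0,t)}\tilde U(dv)\,w(t-v),\qquad w(u)=\int_u^\infty e^{\psi(x)-\psi(x-u)}\,\Pi(dx).\tag{15}$$
Since $w(u)\ge e^{-\psi^*}\tilde\Pi(u,\infty)$, the quantity in (15) is at least $e^{-\psi^*}$.

For the upper bound, define $x_1$ by $\psi(x_1)=-1$. Concavity gives
$$w(u)\le e^{\psi(u)}u^{-\alpha}\le e^{\psi^*+1-u/x_1}u^{-\alpha}\quad(u>0),\qquad\tilde\Pi(u,\infty)\ge e^{-1}(1-2^{-\alpha})u^{-\alpha}\quad(u\le x_1/2).$$
Let $t'=t-jx_1/2>0$ with $j\ge0$ an integer. For $v\in[t'-x_1/2,t')$ these bounds yield
$$w(t-v)\le Ce^{\psi^*-j/2}\,\tilde\Pi(t'-v,\infty).$$
Apply (14) at $t'$ and sum over $j$. The quantity in (15) is then at most $Ce^{\psi^*}$, with $C$ depending only on $\alpha$. This proves (c). ∎

### 4.2 First moment

**Lemma 6.** *If $|\varphi(x)|=O(\log x)$ as $x\to\infty$, then $X_t$ is integrable and*
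$$\frac{d}{dt}\,\mathbb EX_t=\beta t^\alpha\int_0^\infty\frac{G(x)}{(t+x)^2}\,dx .$$

*Proof.* By the densities recalled in Section 3, the first three terms of (9) have total mean
$$\beta\int_0^tv^\alpha\Bigl[\frac{G(\varepsilon)}v+\int_\varepsilon^\infty\frac{dG(x)}{v+x}\Bigr]dv=\beta\int_0^tv^\alpha\int_0^\infty\frac{G(x\vee\varepsilon)}{(v+x)^2}\,dx\,dv .$$
We have $|G(x\vee\varepsilon)|\le C(x^{-\alpha/2}+x^{1-\alpha/2})$ for $\varepsilon\le1$. So we may let $\varepsilon\to0$ and then differentiate. ∎

### 4.3 Processes whose distribution keeps its type

Call a triple *pure of index $\alpha/2$* if it is $(0,0,\sigma)$ with $\sigma>0$. Call it *pure of index $\gamma>\alpha/2$* if $\sigma=0$, $\mu\ne0$ and $\Delta(x)=\mu x^{\gamma-\alpha}$.

By (6), $G$ solves $G-xG'/(1-\alpha)=\Delta$ with $G(1)=\mu$. So the condition on $\Delta$ means
$$\varphi(x)=\mu(1-\alpha)(\gamma-\alpha)\,\frac{x^{\gamma-1}-1}{1-\gamma},\tag{16}$$
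where the fraction is read as $-\log x$ if $\gamma=1$. By (9) and the self-similarity of $\eta$, for a pure triple $X_t$ has the law of $t^\gamma X_1$ plus a constant. The converse also holds.

**Lemma 7.** *Suppose that the triple is nonzero and that $X_t\overset d=a(t)+b(t)X_1$ for every $t>0$, with $b(t)>0$. Then the triple is pure. Its index is determined by the law of $X_1$ up to translation.*

*Proof.* Put $\Theta(u)=\log\mathbb Ee^{uX_1}$ and $J(u)=\Theta(2u)-2\Theta(u)$ for $u>0$. The function $J$ is nondecreasing by convexity, and translation of $X_1$ does not change it.

If $X=\mu L$ with $\mu<0$, the triple is pure of index $\alpha$. In this case $J(u)=O(\log u)$, because $\mathbb P(L_1\le1/u)\ge1-e^{-1/u}$. In every other case Lemma 5 applies. We will show that the triple is then pure of some index $\gamma$ and that $J(u)\asymp u^{1/\gamma}$. This also proves the last assertion.

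*Step 1: the scale.* By Lemma 5(c), uniformly in $t$,
$$\lambda a(t)+\Theta(\lambda b(t))=ts(\lambda)+O(\log\lambda).\tag{17}$$
Comparing $\lambda$ with $2\lambda$ eliminates the unknown centering:
$$J(\lambda b(t))=t\,d(\lambda)+O(\log\lambda).\tag{18}$$
In particular, $b(t)\to\infty$ as $t\to\infty$.

For large $u$, let $n$ be the largest integer with $\lambda_0b(n)\le u$. Monotonicity and (18) give $J(\theta u)\sim n\,d(\theta\lambda_0)$ as $u\to\infty$, for each $\theta\ge1$. Thus
$$J(\theta u)/J(u)\to d(\theta\lambda_0)/d(\lambda_0).$$
The limit is multiplicative in $\theta$, and it is strictly increasing by Lemma 5(b). Hence $d(\lambda)=d_*\lambda^{1/\gamma}$ for some $d_*,\gamma>0$.

Now fix $t$ and let $\lambda\to\infty$ in (18). The case $t=1$ gives $J(u)\sim d_*u^{1/\gamma}$. The general case then gives $b(t)=t^\gamma$.

*Step 2: the centering.* Put $\bar s(\lambda)=s(\lambda)/\lambda$. Equation (17) at times $t$ and $1$ gives
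$$a(t)=\lim_{\lambda\to\infty}\bigl[t\bar s(\lambda)-t^\gamma\bar s(\lambda t^\gamma)\bigr].$$
So $a$ is measurable and $a(tt')=t'a(t)+t^\gamma a(t')$. If $\gamma\ne1$, symmetry in $t$ and $t'$ yields $a(t)=a_*(t-t^\gamma)$ for a constant $a_*$. If $\gamma=1$, Cauchy's equation yields $a(t)=a_*t\log t$.

*Step 3: the case $\gamma\le1$.* The event $\{V_t<t/2,\ R_t>t\}$ has a positive probability that does not depend on $t$. On it, for $t>1$,
$$X_t\le\zeta_{L_t-}+\tfrac t2\varphi(t).$$
The jumps of $\zeta$ are bounded above, so $\sup_l\zeta_l/(1+l)<\infty$ almost surely. Thus the positive part of $\zeta_{L_t-}$ is $O(t^\alpha)$ in probability. By Steps 1 and 2, $X_t$ is $O(t\log t)$ in probability. Therefore $|\varphi(t)|=O(\log t)$, and Lemma 6 applies.

Since $\mathbb EX_t=a(t)+t^\gamma\mathbb EX_1$, the transform $\int_0^\infty G(x)(t+x)^{-2}dx$ is a linear combination of $t^{-\alpha}$ and $t^{\gamma-\alpha-1}$. If $\gamma=1$, the second function is replaced by $t^{-\alpha}\log t$. The transform is injective, because it is an iterated Laplace transform. Also,
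$$\int_0^\infty\frac{x^p\,dx}{(t+x)^2}=\Gamma(1+p)\Gamma(1-p)\,t^{p-1}\qquad(|p|<1),$$
and this may be differentiated in $p$. Hence $G$ is a linear combination of $x^{1-\alpha}$ and $x^{\gamma-\alpha}$, the latter replaced by $x^{1-\alpha}\log x$ if $\gamma=1$. Thus $\varphi$ is continuous and $\Delta(x)=\mu x^{\gamma-\alpha}$.

If $\mu=0$, then $\varphi=0$ and $X_t=\sigma W_{L_t}$. The triple is pure and $\gamma=\alpha/2$.

If $\mu\ne0$, then (16) and $\int_0^1F^2d\Pi<\infty$ force $\gamma>\alpha/2$. Up to constants, both $X_t$ and $X_t-\sigma W_{L_t}$ are $O(t^\gamma)$ in probability as $t\to0$. But $W_{L_t}\overset d=t^{\alpha/2}W_{L_1}$. So $\sigma=0$, and the triple is pure.

*Step 4: the case $\gamma>1$.* The mean may now be infinite, so we use the tail. The increments $\bar s(2\lambda)-\bar s(\lambda)=\frac12d_*\lambda^{1/\gamma-1}$ are summable along $\lambda=2^j\lambda_0$. By Lemma 5(a), $\varphi(0+)<\infty$. Then (9) becomes
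$$X_t=\sigma W_{L_t}+G(0+)L_t+\int_0^t\varphi(R_v)\,dv .$$
As $t\to0$, the integral is $t\varphi(0+)+o(t)$, while $X_t/t\to a_*$ in probability. Hence $\sigma=0$, $G(0+)=0$ and $\varphi(0+)=a_*$.

The function $\chi=a_*-\varphi$ is nondecreasing, with $\chi(0+)=0$. Put $A_t=\int_0^t\chi(R_v)dv$, so that $A_t\overset d=t^\gamma A_1$. Extending $\chi$ by zero to the left of the origin, we have
$$(t-V_t)\chi(\xi_t-t)\le A_t\le t\chi(t)+(t-V_t)\chi(\xi_t).$$
Let $\Upsilon(u)=\Pi\{\chi>1/u\}$, which is finite and nondecreasing. By (8) and these bounds, for $y>0$,
$$\lim_{t\to0}t^{-\alpha}\,\mathbb P(A_t>yt)=\beta\int_0^1v^{\alpha-1}\,\Upsilon\Bigl(\frac{1-v}y\Bigr)dv .$$
Here we used the continuity of the right side in $y$.

The probability on the left depends only on $yt^{1-\gamma}$. So the right side is a constant multiple of $y^{-\alpha/(\gamma-1)}$. Injectivity of the Abel transform shows that $\Upsilon(u)$ is a multiple of $u^{\alpha/(\gamma-1)}$. Therefore $\chi(x)$ is a multiple of $x^{\gamma-1}$. Together with $G(0+)=0$, this gives $\Delta(x)=\mu x^{\gamma-\alpha}$. Finally, $\mu\ne0$ because the triple is nonzero. ∎

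## 5. Distribution of time averages of monotone observables

For $\gamma\ge\alpha/2$ define
$$Z_{\alpha,\gamma}=\begin{cases}
W_{L_1},&\gamma=\alpha/2,\\[4pt]
\displaystyle\lim_{\varepsilon\to0}\Bigl(\int_0^1R_v^{\gamma-1}1_{\{R_v>\varepsilon\}}dv-\frac{\varepsilon^{\gamma-\alpha}}{\alpha-\gamma}L_1\Bigr),&\alpha/2<\gamma<\alpha,\\[8pt]
L_1,&\gamma=\alpha,\\[4pt]
\displaystyle\int_0^1R_v^{\gamma-1}dv,&\gamma>\alpha,\ \gamma\ne1,\\[8pt]
\displaystyle\int_0^1\log R_v\,dv,&\gamma=1 .
\end{cases}$$
The variable $L_1$ has a Mittag-Leffler law. The limit in the second line exists in probability by (9). It is analogous to the principal values of Brownian local time [20].

**Proposition 1.** *Let $T$ satisfy (i)–(iii) with $0<\alpha<1$, and let $f$ be a non-trivial monotone observable. The following are equivalent.*

- *(A) For some absolutely continuous initial law and some $a_n\in\mathbb R$ and $b_n>0$, the variables $(S_n-a_n)/b_n$ converge in distribution to a non-degenerate law.*
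- *(B) The function $H$ in (1) is regularly varying at $0$.*

*In that case, write the index of $H$ as $1-2\gamma/\alpha$, so that $\gamma\ge\alpha/2$. The limit in (A) is an affine image of $Z_{\alpha,\gamma}$. If $\gamma>\alpha/2$, then for every absolutely continuous initial law*
$$\frac{q_n\bigl(S_n-nf(c_n)\bigr)}{D(c_n)}\Rightarrow\begin{cases}
\dfrac{(1-\alpha)(\gamma-\alpha)}{1-\gamma}\,(Z_{\alpha,\gamma}-1),&\gamma\ne\alpha,1,\\[8pt]
Z_{\alpha,\alpha},&\gamma=\alpha,\\[4pt]
-(1-\alpha)^2Z_{\alpha,1},&\gamma=1 .
\end{cases}\tag{19}$$
*If $\gamma=\alpha/2$, then $(S_n-nf(c_n))/B_n\Rightarrow Z_{\alpha,\alpha/2}$ for every such law. Here $B_n^2=Q_n/q_n$ if $H$ is unbounded. If $H$ is bounded, $B_n^2=\sigma_f^2/q_n$ with $\sigma_f>0$ given by (21).*

**Remark 1.** Every index occurs. The function $f(z)=z^{(1-\gamma)/\alpha}$ gives the index $\gamma$ when $\gamma\ge\alpha$ and $\gamma\ne1$, and $f(z)=\log z$ gives $\gamma=1$. For $\alpha/2\le\gamma<\alpha$, subtract a multiple of $1_Y$ from $z^{(1-\gamma)/\alpha}$ so that the integral vanishes.

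**Remark 2.** Being comparable to a power is not enough. Let $f(z)=z^p(1+\varepsilon\sin\log z)$, with $0<p<1/\alpha-1$ and small $\varepsilon>0$. This function is bounded, continuous and increasing. We have $D(z)=\int_z^1m[y,1]f'(y)dy$. So $z^{1/\alpha-1-p}D(z)$ is asymptotic to a positive nonconstant periodic function of $\log z$. Thus (B) fails, and no centering and normalization produce a non-degenerate limit.

*Proof of Proposition 1.* We use Karamata's theorem, the monotone density theorem and Potter's bounds [21, Ch. 1].

The function $H$ vanishes identically only if $f$ is almost everywhere constant. So if $H$ is bounded, (B) holds with index $0$. Appendix A proves the stated convergence in that case. From now on $H$ is unbounded, and Lemma 1 gives $q_n\Sigma_n^2\to\infty$.

*(B) implies (A) when $\gamma>\alpha/2$.* We have $H(1/u)=\int_1^uD(1/w)^2dw$. By the monotone density theorem, $B_n=|D_n|/q_n$ is regularly varying with index $\gamma$. By (5), $\phi(k)-\phi(2k)\le CB_k/k$ for large $k$.

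Choose $\gamma'\in(\alpha/2,\gamma\wedge1)$. Dyadic summation and Potter's bounds give $F_n(nx)\le CB_nx^{\gamma'}$ for $x\le1$. Consequently $\Sigma_n=O(B_n)$, and for $\varepsilon\le1$
$$\langle F_n(\tau)^21_{\{\tau\le\varepsilon n\}}\rangle\le C\varepsilon^{2\gamma'-\alpha}q_nB_n^2 .$$
Every subsequential limit of $(f,B_n)$ is therefore proper and has $\sigma=0$. Its $\mu$ is the eventual sign of $D_n$, and $\Delta(x)=\mu x^{\gamma-\alpha}$ by (11). So the limit is unique. Lemma 4, together with (9) and (16), gives (19).

*(B) implies (A) when $\gamma=\alpha/2$.* Monotonicity of $|D|$ gives
$$D(z)^2/z\le C\bigl(H(z/2)-H(2z)\bigr)=o(H(z)).$$
By Lemma 1, $Q_n\asymp H(c_n)$. With $B_n^2=Q_n/q_n$, we get $D_{\lfloor nx\rfloor}/(q_nB_n)\to0$ for each $x>0$. By (5), $(f,B_n)$ converges to $(0,0,1)$, and Lemma 4 applies.

*(A) implies (B).* We first show that, for every $K\ge1$,
$$B_n:=\Sigma_n+n(\phi(n)-\phi(Kn))=O(b_n).\tag{20}$$
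Otherwise $b_n/B_n\to0$ along a subsequence on which $(f,B_n)$ converges to a triple, possibly improper. This triple is nonzero, since otherwise both summands of $B_n$ would be $o(B_n)$. On the other hand, $(S_n-a_n)/B_n\to0$ in probability. Any limit law of $(S_n-n\phi(n))/B_n$ is therefore a point mass. This contradicts Lemmas 3 and 4, so (20) holds.

By (20), every subsequence has a further subsequence along which $(f,b_n)$ converges to a proper triple. By Lemma 4, its $X_1$ is a translate of the limit in (A). So the triple is nonzero, and every $X_t$ is non-degenerate.

Along this subsequence, $S_{\lfloor nt\rfloor}$ has two normalizations with non-degenerate limits: the one in (A) and the one in Lemma 4. The convergence of types theorem gives $X_t\overset d=a(t)+b(t)X_1$ with $b(t)>0$. By Lemma 7 the triple is pure, and its index $\gamma$ is the same for all subsequences.

If $\gamma>\alpha/2$, then (11) gives $D_{\lfloor nx\rfloor}/D_n\to x^{\gamma-\alpha}$ along the full sequence. By (2) and monotonicity, $|D|$ is regularly varying at $0$ with index $1-\gamma/\alpha$. Karamata's theorem gives (B).

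If $\gamma=\alpha/2$, then (10) gives $n^\alpha D_n^2=o(Q_n)$. By Lemma 1, $n^\alpha D_n^2=o(H(c_n))$. Hence $zH'(z)/H(z)\to0$, and $H$ is slowly varying.

The statement about affine images follows from the convergence of types theorem. ∎

We now return to the observables of [9], which are the bounded continuous functions with $\gamma<1$ in the next statement. Monotonicity is not needed here.

**Proposition 2.** *Let $f$ be measurable and integrable on each $[\delta,1]$, $\delta>0$. Suppose that $f(z)\sim C_fz^{(1-\gamma)/\alpha}$ as $z\to0$, where $C_f\ne0$, $\gamma>\alpha$ and $\gamma\ne1$. Put $B=(\alpha/a)^{1-\gamma}C_f/\gamma$. Then for every absolutely continuous initial law*
$$\frac{S_n}{Bn^\gamma}\Rightarrow\gamma Z_{\alpha,\gamma}.$$
*If $\gamma<1$, the limit has mean $\sin(\pi\alpha)/\sin(\pi(\gamma-\alpha))$. It is determined by its moments, which are given by (22).*

*Proof.* For $f_*(z)=C_fz^{(1-\gamma)/\alpha}$, summation over the $I_j$ gives
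$$D_n\sim nq_nf_*(c_n)\Bigl(\frac1{\gamma-\alpha}-\frac1{1-\alpha}\Bigr),\qquad nf_*(c_n)\sim\gamma Bn^\gamma .$$
So (19) proves the claim for $f_*$.

For each $\varepsilon>0$ we have $|f-f_*|\le\varepsilon|f_*|+h_\varepsilon$ with $h_\varepsilon\in L^1(m)$. The sums of $h_\varepsilon$ are $O(n^\alpha)$ in probability by the Darling–Kac theorem [3]. The claim for $f$ follows. The moments are computed in Appendix B. ∎

## 6. Conclusion

For observables that are monotone near the indifferent fixed point, the list of limit laws is now complete. Regular variation of the single function $H$ decides whether a limit exists, and its index selects the law $Z_{\alpha,\gamma}$. The weak non-$L^1(m)$ functions of [9] occupy the range $\alpha<\gamma<1$ of a family that runs over all $\gamma\ge\alpha/2$. The converse relies on the concavity of the accumulated reward. We have not treated general oscillating observables, several indifferent fixed points, or the boundary case $\alpha=1$.

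## Appendix A. The case of bounded $H$

This is the finite-variance regime, for which central limit theorems of this kind are known [6–8]. We include a proof for our class of observables.

If $H$ is bounded, monotonicity of $|D|$ gives $D(z)^2/z\to0$. By Lemma 1, $Q_n$ is bounded. Since $Q_n\ge(\phi(0)-\phi(n))^2$, the limit $f_0=f(0+)$ is finite.

Put $F_\infty(x)=\int_0^x(\phi-f_0)$. By monotone convergence, $\langle F_\infty(\tau)^2\rangle<\infty$. Hence
$$n(\phi(n)-f_0)\le F_\infty(n)=o(q_n^{-1/2}).$$
The excursion sum $g$ of $f-f_0$ satisfies $\|g-F_\infty(k)\|_{BV(Y_k)}\le C$ and $\langle g\rangle=D(0+)=0$. Define
$$\sigma_f^2=\langle g^2\rangle+2\sum_{j\ge1}\langle g\cdot g\circ T_Y^j\rangle.\tag{21}$$

The function $h=\sum_{j\ge1}\mathcal L^jg$ is bounded, and $g+h-h\circ T_Y$ has mean square $\sigma_f^2$. If $\sigma_f=0$, then $g=h\circ T_Y-h$, so $F_\infty$ is bounded. The sums of $f-f_0$ over consecutive complete excursions and over incomplete ones are then bounded, and $f$ is trivial. Thus $\sigma_f>0$.

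Put $\omega_n=\exp(-s\tau/n+i\theta\sqrt{q_n}\,g)-1$. Then
$$\omega_n-i\theta\sqrt{q_n}\,g=(e^{-s\tau/n}-1)e^{i\theta\sqrt{q_n}g}+\bigl(e^{i\theta\sqrt{q_n}g}-1-i\theta\sqrt{q_n}\,g\bigr).$$
Both terms on the right have $[\,\cdot\,]=O(q_n)$. For each $K$, we have $\sqrt{q_n}\,g\to0$ uniformly on $\{\tau\le Kn\}$. So the mean of the first term divided by $q_n$ tends to $-\Gamma(1-\alpha)s^\alpha$. By dominated convergence, the mean of the second term divided by $q_n$ tends to $-\theta^2\langle g^2\rangle/2$.

Formula (3) therefore gives
$$(\Lambda_n-1)/q_n\to-\Gamma(1-\alpha)s^\alpha-\sigma_f^2\theta^2/2 .$$
This is (13) for the triple $(0,0,\sigma_f)$. The reduction of the initial law and Step 2 of Lemma 4 apply unchanged. The unfinished excursion has length $O(n)$ in probability, so it contributes $o(q_n^{-1/2})$. Hence $\sqrt{q_n}\,(S_n-nf(c_n))\Rightarrow\sigma_fW_{L_1}$.

## Appendix B. Moments for $\alpha<\gamma<1$

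The density of $R_v$ gives
$$\mathbb ER_v^{\gamma-1}=v^{\gamma-1}\frac{\sin\pi\alpha}{\sin\pi(\gamma-\alpha)}.$$
Integration over $v$ yields the mean in Proposition 2.

The process $A_t=\gamma\int_0^tR_v^{\gamma-1}dv$ has the law of $t^\gamma\gamma Z_{\alpha,\gamma}$ at time $t$. It gains $x^\gamma$ during a trap of length $x$. The compensation formula, as in (8), gives for small $\lambda>0$
$$\int_0^\infty e^{-t}\,\mathbb Ee^{\lambda A_t}dt=\frac{\int_0^\infty e^{-u}\int_u^\infty e^{\lambda(x^\gamma-(x-u)^\gamma)}\,\Pi(dx)\,du}{\int(1-e^{\lambda x^\gamma-x})\,\Pi(dx)}<\infty .$$
So $Z_{\alpha,\gamma}$ has an exponential moment and is determined by its moments. Put
$$M_k=|\Gamma(-\alpha)|\,\Gamma(1+k\gamma)\,\mathbb E(\gamma Z_{\alpha,\gamma})^k,\qquad j_k=\int_1^\infty\bigl(x^\gamma-(x-1)^\gamma\bigr)^kx^{-1-\alpha}dx .$$
Multiplying by the denominator and comparing powers of $\lambda$, we obtain for $k\ge1$
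$$M_k=\sum_{i=1}^{k-1}\binom ki M_i\,\frac{\Gamma((k-i)\gamma-\alpha)}{|\Gamma(-\alpha)|}+\bigl\{1+(k\gamma-\alpha)j_k\bigr\}\Gamma(k\gamma-\alpha).\tag{22}$$

Recursion (S14) of [9] has $\gamma^k/(k+\alpha-k\gamma)$ in place of $j_k$. That value results from replacing $x^\gamma-(x-1)^\gamma$ by $\gamma x^{\gamma-1}$, which is strictly smaller for all $x\ge1$. The moment constants in [9] are therefore too small for every $k\ge1$, and (22) gives the correct values.
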